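\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\preG}{\mathsf{G}}
\newcommand{\preM}{\mathsf{M}}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Local equations for syzygy bundles]{Local equations for the locus of generalized syzygy bundles}
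\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a simple vector bundle on a projective variety $X$ with $H^1(F)=H^1(F^*)=0$, generated by a subspace $W\subset H^0(F)$, and let $S$ be the kernel of $W\otimes\cO_X\to F$. Fantechi and Mir\'o-Roig proved that $(F,W)\mapsto S$ is a locally closed embedding into the moduli space of simple sheaves, and an open embedding where $H^1(\cO_X)=H^2(F^*)=0$.

We deduce both theorems from one elementary computation, which shows that this morphism is locally the inclusion of the zero scheme of at most $\dim W\cdot h^1(S^*)$ functions. The proof uses neither duality theory nor deformation theory, and it applies to every projective scheme whose global functions are constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\KK$ be an algebraically closed field and let $X$ be a projective scheme over $\KK$ with $H^0(\cO_X)=\KK$, for example a reduced and connected one. If a vector bundle $F$ on $X$ is generated by a subspace $W\subset H^0(F)$, there is an exact sequence
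\begin{equation}\label{eq:syz}
0\to S\to W\otimes\cO_X\to F\to 0,
\end{equation}
and $S=S_{F,W}$ is known as the \emph{generalized syzygy bundle} of the pair $(F,W)$.

Much of the work on these bundles concerns their stability (see, for instance, \cite{Br}, \cite{CMM} and \cite{ELM}). Their moduli were studied on projective space in \cite{CMM}, and in general by Fantechi and Mir\'o-Roig in \cite{FM}. The results of \cite{FM} have been applied to Lagrangian subspaces of moduli of sheaves on K3 surfaces \cite{FM2}, to spaces of matrices of constant rank \cite{MM} and to Ulrich bundles \cite{MR}. More recently, Lampetti and Morstabilini \cite{LM} constructed a derived enhancement of the stack of syzygy bundles, and Mondal \cite{Mo} obtained a closed immersion by taking syzygy bundles of high twists of Gieseker stable sheaves on a smooth surface.

The purpose of this paper is to give a simpler proof of the two main theorems of \cite{FM}. Fix integers $w>r\ge1$ and Chern classes $c_i$. In the algebraic space $\Spl(r;c_i)$ of simple sheaves, let $U$ be the open locus of globally generated vector bundles $F$ with $H^1(F)=H^1(F^*)=0$. Let $\cG^0_U$ be the space of pairs $(F,W)$ with $[F]\in U$ and $W\subset H^0(F)$ a generating subspace of dimension $w$. The bundles $S_{F,W}$ have rank $r'=w-r$, and their Chern classes $c_i'$ are determined by \eqref{eq:syz}. They turn out to be simple, and we write $\alpha$ for the morphism $(F,W)\mapsto[S_{F,W}]$.

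\begin{theorem}[{\cite[Theorem 1.1]{FM}}]\label{thm:closed}
The morphism $\alpha$ identifies $\cG^0_U$ with a locally closed subspace of $\Spl(r';c_i')$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{FM}}]\label{thm:open}
Let $V\subset U$ be the open locus where $H^2(F^*)=0$, and let $\cG^0_V\subset\cG^0_U$ be its preimage. If $H^1(\cO_X)=0$, then $\alpha$ identifies $\cG^0_V$ with an open subspace of $\Spl(r';c_i')$.
\end{theorem}

The only earlier proofs of these statements that we know are those of \cite{FM}, where $X$ is also assumed to be reduced, Gorenstein and of pure dimension $n\ge2$. There the two theorems are proved by different methods. For the first, relative duality converts $H^0(S^*)$ into $H^n(S\otimes\omega_X)$, Fitting ideals define a stratum in the stack of simple sheaves, and an inverse to $\alpha$ is built on the last of a chain of open substacks of that stratum. For the second, a frame bundle over the space of pairs is embedded in a Quot scheme, and smoothness of $\alpha$ is obtained by comparing tangent and obstruction spaces.

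We replace both arguments by a single local computation, Proposition \ref{prop:main}. In any family of bundles through $S=S_{F,W}$, the homomorphisms to $\cO_X$ form, near $S$, the kernel of a matrix $d$ with exactly $w$ columns and at most $h^1(S^*)$ rows. Writing the family as a family of syzygy bundles produces a $w\times w$ matrix $\sigma$ with $d\sigma=0$, and $\sigma$ is invertible because $H^0(F^*)=0$. Hence $d=0$, and $\sigma$ is merely a change of basis. All the remaining conditions are open, which gives Theorem \ref{thm:closed}. Under the hypotheses of Theorem \ref{thm:open} we have $H^1(S^*)=0$, so $d$ has no rows and there is no equation to impose.

Several ingredients are not new. Recovering $W$ as $H^0(S^*)^*$ is the dual span construction, familiar on curves \cite{Bu}, and it is also the starting point of \cite{FM}. The matrix $d$ is the beginning of a minimal form of Grothendieck's complex \cite[\S5]{Mu}, and we use it as one does in Brill--Noether theory to compare $G^r_d$ with $W^r_d$ \cite[Chapter IV]{ACGH}. Our contribution is to observe that this matrix computes the base change of $\alpha$ directly, and so yields both theorems at once. No result of \cite{FM} is assumed. Apart from the foundations needed to state the theorems, which are recalled in Subsection \ref{ss:moduli}, we use only Serre's theorem on global generation.

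The hypotheses enter as follows. The inequality $w>r$ just says that $S\ne0$. Simplicity of $F$ and the vanishing of $H^1(F^*)$ give Proposition \ref{prop:point}. The vanishing of $H^1(F)$ serves only to describe $U$ and $\cG^0_U$. The last section, on which the proofs do not depend, shows that our number of equations is sharp and that $\alpha$ is nowhere an open embedding if $H^1(\cO_X)\ne0$.

\section{Notation and preliminaries}

Schemes and algebraic spaces are locally of finite type over $\KK$, and a point is a $\KK$-point. For every scheme $T$ we write $p:X\times T\to T$ for the projection. Given $T\to B$, a subscript $T$ denotes the pullback of a sheaf or homomorphism from $B$ to $T$, or from $X\times B$ to $X\times T$; this applies in particular when $T$ is a point. The dual of a bundle $E$ is $E^*$, and the transpose of a homomorphism $j$ is $j^\vee$.

As in \cite{FM}, Chern classes are taken in a theory in which they are locally constant in families. We need them only for vector bundles. Since local freeness is an open condition, nothing changes if $\Spl(r;c_i)$ is read as the space of simple vector bundles with these invariants.

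\subsection{The moduli spaces}\label{ss:moduli}

Let $\preM(T)$ be the set of isomorphism classes of $T$-flat coherent sheaves on $X\times T$ with simple fibres. The \'etale sheaf associated with the presheaf $\preM$ is an algebraic space $\Spl(X)$ \cite[Theorem 7.4]{AK}, and the spaces $\Spl(r;c_i)$ are open in it. In particular, every point has an \'etale neighbourhood $B\to\Spl(X)$ given by a sheaf on $X\times B$. Being a locally closed embedding, or an open embedding, is a property which is \'etale local on the target \cite[Tag 03M4]{St}.

By semicontinuity and cohomology and base change \cite[III.12.8, III.12.11]{Ha}, the locus $U$ is open, and for a family $\cF$ of bundles in $U$ the sheaf $p_*\cF$ is locally free and commutes with base change. A \emph{family of pairs} over $T$ consists of such an $\cF$ on $X\times T$ and a subbundle $\cW\subset p_*\cF$ of rank $w$ for which $p^*\cW\to\cF$ is onto. Let $\preG(T)$ be the set of isomorphism classes of families of pairs. The associated \'etale sheaf is the space $\cG^0_U$ of \cite[\S3]{FM}. Indeed, automorphisms of $\cF$ are units on the base and preserve every $\cW$, so over an \'etale chart of $U$ carrying a family $\cF$ this sheaf is the open locus of generating subspaces in the Grassmann bundle of $p_*\cF$.

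It is convenient to describe a pair by the left arrow of \eqref{eq:syz}.

\begin{definition}
Let $\cS$ be a vector bundle on $X\times T$ and $\cW$ a vector bundle of rank $w$ on $T$. A homomorphism $j:\cS\to p^*\cW$ is \emph{admissible at} $t\in T$ if $j_t$ is injective on the fibre at every point of $X$, $H^0(\cS_t)=0$, and $[\coker j_t]\in U$. It is \emph{admissible} if it is admissible at every point of $T$.
\end{definition}

An admissible $j$ is the inclusion of a subbundle, so $\cF=\coker j$ is a vector bundle. The condition $H^0(\cS_t)=0$ says that $\cW_t\to H^0(\cF_t)$ is injective, and it holds for all $t$ exactly when $\cW\to p_*\cF$ is the inclusion of a subbundle. Taking cokernels and kernels, we see that $\preG(T)$ is the set of isomorphism classes of triples $(\cS,\cW,j)$ with $j$ admissible.

\subsection{Two lemmas on families of vector bundles}

\begin{lemma}\label{lem:open}
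The points at which $j:\cS\to p^*\cW$ is admissible form an open subset of $T$.
\end{lemma}

\begin{proof}
The locus in $X\times T$ where $j$ is not injective on the fibre is closed, and so is its image in $T$. After removing this image, $\cF=\coker j$ is a family of globally generated vector bundles, with locally constant rank and Chern classes. The remaining conditions are
\[
h^0(\cS_t)=h^1(\cF_t)=h^1(\cF_t^*)=0,\qquad h^0(\cF_t^*\otimes\cF_t)\le1,
\]
and these are open by semicontinuity.
\end{proof}

The next lemma is standard (compare \cite[\S5]{Mu}). We include a direct proof.

\begin{lemma}\label{lem:matrix}
Let $\cS$ be a vector bundle on $X\times B$, let $b\in B$, and put $S=\cS_b$ and $h=h^0(S^*)$. After shrinking $B$ around $b$, there is a matrix $d:\cO_B^h\to\cO_B^m$ with $m\le h^1(S^*)$ such that
\[
p_*(\cS_T^*)\cong\ker\bigl(d_T:\cO_T^h\to\cO_T^m\bigr)
\]
for every $T\to B$, compatibly with pullback of sections along any $T'\to T$.
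\end{lemma}

\begin{proof}
Take $B$ affine. Applying Serre's theorem \cite[II.5.17]{Ha} three times, we get an exact sequence $\cE_2\to\cE_1\to\cE_0\to\cS\to0$ in which $\cE_i$ is the pullback of a direct sum $E_i$ of line bundles on $X$. Since $\cS$ is locally free, the sequence splits locally. Hence
\[
0\to\cS_T^*\to\cE_{0,T}^*\to\cE_{1,T}^*\to\cE_{2,T}^*
\]
is exact for every $T\to B$. The free modules $C^i=p_*(\cE_i^*)=H^0(E_i^*)\otimes\cO_B$ form a complex $C=[C^0\to C^1\to C^2]$. As $p_*(\cE_{i,T}^*)=H^0(E_i^*)\otimes\cO_T=C^i_T$, left exactness of $p_*$ gives
\[
p_*(\cS_T^*)=\ker(C^0_T\to C^1_T),
\]
compatibly with pullback. In particular $H^0(C_b)=H^0(S^*)$. Over the point $b$, put $Q=E_0^*/S^*=\ker(E_1^*\to E_2^*)$. Then
\[
H^1(C_b)=\coker\bigl(H^0(E_0^*)\to H^0(Q)\bigr)\subset H^1(S^*).
\]

If an entry of a differential of $C$ is nonzero at $b$, shrink $B$ so that it becomes a unit. Row and column operations then split off from $C$ a direct summand $[\cO_B\xrightarrow{\,1\,}\cO_B]$, which we may discard without changing the cohomology of any $C_T$. After finitely many steps both differentials vanish at $b$. Then $C^0$ has rank $\dim H^0(C_b)=h$ and $C^1$ has rank $\dim H^1(C_b)\le h^1(S^*)$, and we take for $d$ the first differential.
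\end{proof}

\section{Construction of the morphism $\alpha$}

We need two facts about a single pair. Both appear in \cite[Proposition 3.5]{FM}. We prove the second by extending homomorphisms from $S$ to $W\otimes\cO_X$, a device also used in \cite[\S5]{Mo}.

\begin{proposition}\label{prop:point}
Let $j:S\to W\otimes\cO_X$ be admissible. Then:
\begin{itemize}
\item[(a)] the map $W^*\to H^0(S^*)$ induced by $j^\vee$ is bijective;
\item[(b)] $S$ is simple.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Put $F=\coker j$. In view of the exact sequence
\begin{equation}\label{eq:dual}
0\to F^*\to W^*\otimes\cO_X\to S^*\to0
\end{equation}
and the hypothesis $H^1(F^*)=0$, we must show that $H^0(F^*)=0$. Since $W$ generates $F$, a nonzero homomorphism $F\to\cO_X$ sends some element of $W$ to a nonzero constant, and thus makes $\cO_X$ a direct summand of $F$. As $F$ is simple, this forces $F\cong\cO_X$, which contradicts $h^0(F)\ge w>r$.

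(b) Let $u\in\End(S)$. Applying (a) to the components of $ju$, we find $g\in\End(W)$ with $ju=gj$. Then $g$ induces an endomorphism of $F$, which is a scalar $\lambda$. Since $W\to H^0(F)$ is injective, $g=\lambda$, and hence $u=\lambda$.
\end{proof}

\begin{definition}
By (b), the rule $(\cS,\cW,j)\mapsto\cS$ is a morphism of presheaves $\preG\to\preM$. Its sheafification takes values in $\Spl(r';c_i')$, and is the morphism $\alpha:\cG^0_U\to\Spl(r';c_i')$.
\end{definition}

\section{Proof of Theorem \ref{thm:closed}}\label{sec:closed}

We compute the base change of $\alpha$ to an arbitrary family through a point of its image.

\begin{proposition}\label{prop:main}
Let $(F,W)\in\cG^0_U$ and $S=S_{F,W}$. Let $B\to\Spl(r';c_i')$ be given by a vector bundle $\cS$ on $X\times B$, and let $b\in B$ be a point with $\cS_b\cong S$. After shrinking $B$ around $b$, the projection
\[
\cG^0_U\times_{\Spl(r';c_i')}B\to B
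\]
is an isomorphism onto an open subscheme $Z^0$ of a closed subscheme $Z\subset B$ defined by at most $w\cdot h^1(S^*)$ equations.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:point}(a) we have $h^0(S^*)=w$. So Lemma \ref{lem:matrix} provides, after shrinking $B$, a matrix $d:\cO_B^w\to\cO_B^m$ with $m\le h^1(S^*)$. For every $T\to B$ and every vector bundle $\cW$ on $T$, transposition and adjunction give bijections
\begin{equation}\label{eq:dictionary}
\begin{split}
\Hom(\cS_T,p^*\cW)&=\Hom\bigl(\cW^*,p_*(\cS_T^*)\bigr)\\
&=\{\sigma:\cW^*\to\cO_T^w\mid d_T\,\sigma=0\},
\end{split}
\end{equation}
natural in $T$ and in $\cW$. Let $Z\subset B$ be the zero scheme of the $wm$ entries of $d$. Over $Z$, the identity matrix corresponds under \eqref{eq:dictionary} to a homomorphism $\iota:\cS_Z\to p^*\cO_Z^w$. Let $Z^0\subset Z$ be the open subscheme where $\iota$ is admissible (Lemma \ref{lem:open}).

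\smallskip
\noindent\textbf{Claim.} \emph{Let $f:T\to B$ be a morphism and let $j:\cS_T\to p^*\cW$ be admissible. Then $f$ factors through $Z^0$, and $j=p^*g\circ\iota_T$ for a unique isomorphism $g:\cO_T^w\to\cW$.}
\smallskip

Let $\sigma$ correspond to $j$. At a point $t\in T$, the map $\sigma_t$ is the composite
\[
\cW_t^*\xrightarrow{\ j_t^\vee\ }H^0(\cS_t^*)\cong\ker d_t\subset\KK^w,
\]
which is injective by Proposition \ref{prop:point}(a). Both $\cW^*$ and $\cO_T^w$ have rank $w$, so $\det\sigma$ vanishes nowhere and $\sigma$ is an isomorphism. The equation $d_T\,\sigma=0$ now gives $d_T=0$, which means that $f$ factors through the subscheme $Z$. For any $g:\cO_T^w\to\cW$, the homomorphism $p^*g\circ\iota_T$ corresponds to $g^\vee$ under \eqref{eq:dictionary}, so it equals $j$ exactly when $g$ is the isomorphism $\sigma^\vee$. Therefore $\iota_T$ is admissible, and $f$ factors through $Z^0$. This proves the Claim.

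\smallskip
An element of $(\preG\times_{\preM}B)(T)$ is a morphism $f:T\to B$ together with the isomorphism class of an admissible triple whose first term is isomorphic to $\cS_T$. By the Claim, such a class exists if and only if $f$ factors through $Z^0$, and it is then the class of $(\cS_T,\cO_T^w,\iota_T)$. Thus $\preG\times_{\preM}B=Z^0$ as presheaves over $B$. Sheafification commutes with fibre products, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
For each $(F,W)\in\cG^0_U$, choose an \'etale neighbourhood $B\to\Spl(r';c_i')$ of $[S_{F,W}]$ given by a vector bundle on $X\times B$, and shrink it as in Proposition \ref{prop:main}. These neighbourhoods form an \'etale cover of an open subspace $\Omega\subset\Spl(r';c_i')$ through which $\alpha$ factors. Over each of them, $\alpha$ becomes the locally closed embedding $Z^0\to B$. Hence $\alpha$ is a locally closed embedding into $\Omega$, and so into $\Spl(r';c_i')$.
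\end{proof}

\section{Proof of Theorem \ref{thm:open}}

For every $(F,W)\in\cG^0_U$, the sequence \eqref{eq:dual} and the vanishing of $H^1(F^*)$ give an exact sequence
\begin{equation}\label{eq:h1}
0\to W^*\otimes H^1(\cO_X)\to H^1(S^*)\to H^2(F^*)\to W^*\otimes H^2(\cO_X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:open}]
If $(F,W)\in\cG^0_V$, then $H^1(S^*)=0$ by \eqref{eq:h1}. So $Z=B$ in Proposition \ref{prop:main}, and $Z^0\to B$ is an open embedding. Define $\Omega$ as in Section \ref{sec:closed}, using only the points of $\cG^0_V$. Then $\alpha^{-1}(\Omega)\to\Omega$ is an open embedding, and $\cG^0_V$ is an open subspace of $\alpha^{-1}(\Omega)$.
\end{proof}

\begin{remark}
The proof uses only $H^1(S^*)=0$. By \eqref{eq:h1}, it therefore covers the variant mentioned in the introduction of \cite{FM}, in which the vanishing of $H^2(F^*)$ is replaced by the injectivity of $H^2(F^*)\to W^*\otimes H^2(\cO_X)$.
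\end{remark}

\begin{remark}
The versions of the two theorems for moduli stacks follow in the same way. An object over $T$ of the corresponding fibre product of stacks is a triple $(f,\cW,j)$ as in the Claim. The existence and uniqueness of $g$ say that this fibre product is again $Z^0$.
\end{remark}

\section{Examples and counterexamples}

We first check that the number of equations in Proposition \ref{prop:main} cannot be lowered in general. The case $k=w=3$ of the following example is treated in \cite[\S6.3]{FM}.

\begin{example}
Let $X=\PP^2$ and $F=\cO(k)$ with $k\ge1$. Put $v=\binom{k+2}{2}$ and $q=\binom{k-1}{2}$, and let $3\le w\le v$. Then $\cG^0_U$ is a nonempty open subset of a Grassmannian of dimension $w(v-w)$, and $h^1(S^*)=q$ by \eqref{eq:h1}. Since $S$ is simple, $\Ext^2(S,S)\cong\Hom(S,S(-3))^*=0$. So $\Spl(r';c_i')$ is smooth at $[S]$, and by \eqref{eq:syz} its dimension is
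\[
1-\chi(S^*\otimes S)=1-(w^2-wv-wq+1)=w(v-w)+wq.
\]
The image of $\alpha$ thus has codimension exactly $w\cdot h^1(S^*)$.
\end{example}

Finally, the conclusion of Theorem \ref{thm:open} fails at every point when $H^1(\cO_X)\neq0$. For sufficiently positive line bundles $F$ in dimension at least $3$, this is shown in \cite[\S6.3]{FM} by a dimension count.

\begin{proposition}
If $H^1(\cO_X)\ne0$, then the differential of $\alpha$ is not surjective at any point $(F,W)$ of $\cG^0_U$.
\end{proposition}

\begin{proof}
Let $S=S_{F,W}$ and $B=\Spec\KK[\varepsilon]/(\varepsilon^2)$. Let $\cL$ be the line bundle on $X\times B$ deforming $\cO_X$ with class $0\ne\xi\in H^1(\cO_X)$. The family $\cS=S\otimes_{\cO_X}\cL^*$ is a tangent vector at $[S]$. If it lifts to $\cG^0_U$, then $Z^0=B$ in Proposition \ref{prop:main}. So $d=0$, and $H^0(\cS^*)\to H^0(S^*)$ is onto by Lemma \ref{lem:matrix}. On the other hand, the coboundary map of
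\[
0\to S^*\xrightarrow{\ \varepsilon\ }\cS^*\to S^*\to0
\]
sends $s\in H^0(S^*)=W^*$ to the image of $s\otimes\xi$ in $H^1(S^*)$. By \eqref{eq:h1} this is nonzero whenever $s\ne0$, a contradiction.
\end{proof}

\end{document}
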